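\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LL}[2]{L^{#1}_{x}L^{#2}_{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Cauchy problem in the energy space and standing waves for
superquadratic Half-wave-Schr\"odinger equations}
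\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Half-wave-Schr\"odinger equation on $\R^2$ with
nonlinearity $\pm|\psi|^{p-1}\psi$. First, we prove that it is well-posed
in the energy space, with unconditional uniqueness, for $1<p\le 19/7$.
The solutions are global in the defocusing case and in the whole
$L^2$-subcritical focusing case. Well-posedness was previously known for
$p\le2$. Secondly, for $19/7<p<5$ we prove local well-posedness in spaces
which differ from the energy space by a power of a logarithm. Finally, we
remove the well-posedness assumption from the stability and instability
theorems of Bahri, Ibrahim and Kikuchi.
\end{abstract}

\section{Introduction}
The subject of this paper is the Half-wave-Schr\"odinger equation
\begin{equation}\label{WS}
i\partial_t\psi+\partial_{xx}\psi-|D_y|\psi+\kappa|\psi|^{p-1}\psi=0
\qquad\mbox{in }\R\times\R^2,
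\end{equation}
where $1<p<5$, and $\kappa=1$ (focusing) or $\kappa=-1$ (defocusing).
We write $L:=-\partial_{xx}+|D_y|$ and
$\langle u,v\rangle:=\Re\int_{\R^2}u\bar v$. The energy space is
\[
X:=H^1_xL^2_y\cap L^2_xH^{1/2}_y,\qquad
\|u\|_X^2:=\langle Lu,u\rangle+\|u\|_{2}^2,
\]
and the mass and the Hamiltonian are
\[
\cM(u):=\frac12\|u\|_2^2,\qquad
\cH(u):=\frac12\langle Lu,u\rangle-\frac{\kappa}{p+1}\|u\|_{p+1}^{p+1}.
\]
The equation is $L^2$-critical for $p=7/3$ and energy-critical for $p=5$.

This model goes back to Xu~\cite{Xu}, who proved modified scattering for the
cubic equation on $\R_x\times\mathbb{T}_y$. On the plane, Bahri, Ibrahim
and Kikuchi~\cite{BIK} constructed local solutions in $L^2_xH^s_y$ for
$s>1/2$. They left open the Cauchy problem in $X$, where the difficulty is that
there is no dispersion in $y$. Their theorems on the stability of standing
waves therefore rest on the hypothesis \cite[Assumption 1.1]{BIK} that every
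$\psi_0\in X$ generates a unique solution in $C([0,T);X)$, with
$T=T(\|\psi_0\|_X)$, which conserves $\cM$ and $\cH$.

The closest result to ours is due to Chen~\cite{Chen}. For $1<p\le2$, he
proved global well-posedness in $X$, and in $X\cap L^2_xH^s_y$ for
$1/2<s\le1$. He pointed out that both questions are open for $p>2$. In other
directions, Kato proved norm inflation in $X$ for $p>5$~\cite{Kato1}, and
local well-posedness for odd $p$ under the extra condition
$\widehat{\psi_0}\in L^1$~\cite{Kato2}. Camps, Gassot and
Ibrahim~\cite{CGI} solved the cubic equation locally for random data below
the energy space.

We shall prove uniqueness in the following class, which involves no auxiliary
space-time norm.

\begin{definition}
A weak solution on an interval $I$ is a function
$\psi\in L^\infty_{\rm loc}(I;X)\cap W^{1,\infty}_{\rm loc}(I;X^*)$ which
satisfies \eqref{WS} in $X^*$ for almost every $t\in I$.
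\end{definition}

A weak solution is continuous in $L^2$ and weakly continuous in $X$. It
conserves $\cM$, because
$\frac{d}{dt}\cM(\psi)=\langle\partial_t\psi,\psi\rangle=0$.
Our main result is the following.

\begin{theorem}\label{thm-energy}
Let $1<p\le\frac{19}{7}$ and $\kappa=\pm1$.
\begin{enumerate}
\item[\rm(i)] For every $R>0$ there is $T=T(R)>0$ such that, if
$\|\psi_0\|_X\le R$, then \eqref{WS} has a solution $\psi\in C([-T,T];X)$
with $\psi(0)=\psi_0$. It conserves $\cM$ and $\cH$.
\item[\rm(ii)] Two weak solutions on an interval which agree at one time
are equal.
\item[\rm(iii)] The map $\psi_0\mapsto\psi$ is continuous from
$\{\|\psi_0\|_X\le R\}$ to $C([-T,T];X)$.
\item[\rm(iv)] Let $I_{\max}$ be the maximal interval of existence in $X$.
If in addition $\psi_0\in L^2_xH^s_y$ with $1/2<s\le1$, then
$\psi\in C(I_{\max};L^2_xH^s_y)\cap L^4_{\rm loc}(I_{\max};L^\infty(\R^2))$.
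\item[\rm(v)] If $\kappa=-1$, or if $p<7/3$, or if $\|\psi_0\|_X$ is small,
then $I_{\max}=\R$ and $\psi$ is bounded in $X$.
\end{enumerate}
\end{theorem}

For the remaining powers we need a logarithmic amount of extra regularity.
For $\gamma\ge0$, let $X_\gamma$ be the space with norm
$\|u\|_{X_\gamma}:=\|(\log(e+L))^{\gamma}u\|_X$. Thus $X_0=X$.

\begin{theorem}\label{thm-log}
Let $\frac{19}{7}<p<5$, $\kappa=\pm1$ and
\[
\frac{7p-19}{8(p-1)}<\gamma<\frac12 .
\]
Then statements {\rm(i)--(iv)} of Theorem \ref{thm-energy} hold with
$X_\gamma$ in place of $X$, where {\rm(ii)} refers to weak solutions in
$L^\infty_{\rm loc}(I;X_\gamma)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem \ref{thm-energy} covers all $L^2$-subcritical powers, the
$L^2$-critical power, and an interval of $L^2$-supercritical powers.
\item[(ii)] In Theorem \ref{thm-log}, the range of $\gamma$ is non-empty for
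every $p<5$. For the cubic equation it is $1/8<\gamma<1/2$. We use more
regularity in $x$ than \cite[Theorem 1.6]{BIK}, but less in $y$. The
space $L^4_tL^\infty_{x,y}$, on which that theorem is based, is not available
here. For example, take $\phi_1(x)\phi_2(y)$ with $\phi_1\neq0$ Schwartz and
$\widehat{\phi_2}(\eta)=\mathbf 1_{\eta>2}/(\eta\log\eta)$. This function
lies in $X_\gamma$ for $\gamma<1/2$, and its free evolution is unbounded at
every time.
\item[(iii)] We have not been able to take $\gamma=0$ when $p>19/7$. In
particular, well-posedness of the cubic equation in $X$ itself remains open.
We do not know whether $19/7$ is optimal.
\end{enumerate}
\end{remark}

Next, we turn to standing waves, with $\kappa=1$. For $\mu>0$, let
$\Sigma(\mu)$ be the set of minimizers of $\cH$ on $\{u\in X\mid\cM(u)=\mu\}$.
For $\omega>0$, put $\cS_\omega:=\cH+\omega\cM$,
$\cN_\omega(u):=\langle\cS_\omega'(u),u\rangle$ and
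\[
m_\omega:=\inf\{\cS_\omega(u)\mid u\in X\setminus\{0\},\ \cN_\omega(u)=0\}.
\]
A ground state $Q_\omega$ is a minimizer for $m_\omega$. Ground states exist and
satisfy $\cS_\omega'(Q_\omega)=0$ \cite[Theorem 1.1]{BIK}. We denote by
$\mathcal O_\omega$ the orbit of $Q_\omega$ under phase rotations and
translations.

\begin{theorem}\label{thm-stab}
Let $\kappa=1$.
\begin{enumerate}
\item[\rm(i)] Let $1<p<7/3$ and $\mu>0$. For every $\epsilon>0$ there is
$\epsilon'>0$ such that
$\operatorname{dist}_X(\psi_0,\Sigma(\mu))<\epsilon'$ implies
$\operatorname{dist}_X(\psi(t),\Sigma(\mu))<\epsilon$ for all $t\in\R$.
\item[\rm(ii)] Let $7/3<p<5$, and let $Q_\omega$ be a positive ground state.
There are $\epsilon_0,C>0$ with the following property. If a weak solution
on $[0,T]$ satisfies $\cS_\omega(\psi(0))<m_\omega$ and
\[
\cH(\psi(t))\le\cH(\psi(0)),\qquad
\operatorname{dist}_X(\psi(t),\mathcal O_\omega)<\epsilon_0
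\qquad(0\le t\le T),
\]
then $T\le C/(m_\omega-\cS_\omega(\psi(0)))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under their assumption, Bahri, Ibrahim and Kikuchi obtained stability and
instability in these two ranges \cite[Theorems 1.2 and 1.3]{BIK}. Part (i)
with $p\le2$ is in \cite{Chen}. Part (ii) gives the instability of
$e^{i\omega t}Q_\omega$, since $\cS_\omega(\lambda Q_\omega)<m_\omega$ for
$0<\lambda\ne1$. It needs no uniqueness. Weak solutions satisfying the
energy inequality exist for all $p<5$, and can be continued as long as they
stay bounded in $X$ (Lemma \ref{lem-exist} below).
\end{remark}

The proof of Theorem \ref{thm-energy} follows the scheme of
Yudovich~\cite{Yu}, as does that of \cite{Chen}. One has to show that the
$L^2$ distance of two solutions, up to an error coming from frequencies above
$2^n$, grows at a rate $O(n)$. We use two ingredients.

The first is an estimate for arbitrary weak solutions in
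$L^4_t\LL{\infty}{n}$, with polynomial growth in $n$. It comes from
Strichartz estimates on short time intervals, an idea which Burq, G\'erard and
Tzvetkov~\cite{BGT} combined with Yudovich's argument on compact manifolds.
It gives the rate $n^{2(p-1)/(5-p)}$. This exponent already appears in
\cite{Chen} for $p\le2$, and it is too large when $p>7/3$.

The second ingredient saves a factor $n^{1/2}$. If $w$ is the difference of
two solutions, then $\|w\|_2$ changes only through a term $\int\overline Ww^2$.
Since $L\ge0$, the product $w^2$ oscillates in time, and a normal form
correction replaces one factor of the solution in $W$ by a single dyadic
piece. Related gains are known in one dimension. Ozawa and
Visciglia~\cite{OV} improved the Brezis--Gallou\"et method by modified
energies, and G\'erard and Koch~\cite{GK} proved $L^2$ stability of the
Szeg\H{o} flow under a BMO bound. For Theorem \ref{thm-log} we also estimate
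the flux of energy to high frequencies, in the manner of Constantin, E and
Titi~\cite{CET}.

Section \ref{sec-str} contains the space-time estimates, and Section
\ref{sec-uniq} the estimate for differences. Theorems \ref{thm-energy} and
\ref{thm-log} are proved in Section \ref{sec-cauchy}, and Theorem
\ref{thm-stab} in Section \ref{sec-stab}. Standard Littlewood--Paley
inequalities are collected in the appendix.

The following notation is used throughout.
\begin{enumerate}
\item[(i)] $\|\cdot\|_q$ is the norm of $L^q(\R^2)$. In $\LL{a}{q}$, the norm
in $y$ is taken first. We put $d_hu(x,y):=u(x,y+h)-u(x,y)$. Implicit constants
in $\lesssim$ depend only on $p$ and $\gamma$. Those in $\lesssim_R$ may also
depend on $R$.
\item[(ii)] Fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[4,\infty)$. For $k\ge0$, $P_k$ is the Fourier multiplier with
symbol $\chi(4^{-k}(\xi^4+\eta^2))$. We put $P_{-1}:=0$ and
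$\Delta_k:=P_k-P_{k-1}$. Then $P_{k+1}P_k=P_k$, and
$\xi^2+|\eta|\sim2^k$ on the Fourier support of $\Delta_k$ for $k\ge1$.
There is a real Schwartz function $K$ with $\int K=1$ such that
\[
P_ku=\int_{\R^2}K(h)\tau_{k,h}u\,dh,\qquad
\tau_{k,h}u(x,y):=u(x-2^{-k/2}h_1,\,y-2^{-k}h_2).
\]
\item[(iii)] We set
\[
a_k(u):=2^{k/2}\|\Delta_ku\|_2,\quad
b_k(u):=2^{k/2}\|\Delta_ku\|_{\LL{\infty}{2}},\quad
U_r(u):=\|u\|_{\LL{\infty}{r}},
\]
and omit $u$ when it is clear. For a sequence $(c_j)_{j\ge0}$ we write
$\tilde c_k:=\sum_j2^{-|j-k|/4}c_j$. With $\langle k\rangle:=1+|k|$, we have
\begin{equation}\label{norm}
\|u\|_{X_\gamma}^2\sim\sum_k\langle k\rangle^{2\gamma}a_k^2
\sim\sum_k\langle k\rangle^{2\gamma}\tilde a_k^2 .
\end{equation}
\item[(iv)] A dyadic number is an element of $\{8,16,32,\dots\}$. For dyadic
$m$, $J_m$ is the set of integers in $(m/2,m]$.
\item[(v)] We use the exponents
\[
\sigma:=\frac{p-1}{4}<1,\quad \delta:=\frac{5-p}{4(p+1)},\quad
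\alpha:=\frac{2(1-2\gamma)}{5-p},\quad \nu:=(p-1)\alpha-\frac12 .
\]
For $\gamma=0$, the condition $\nu\le1$ means $p\le19/7$. The lower bound on
$\gamma$ in Theorem \ref{thm-log} means $\nu<1$.
\end{enumerate}

\section{Strichartz estimates for weak solutions}\label{sec-str}
We need estimates both for \eqref{WS} and for its approximations. For
$0\le\varepsilon\le1$, we therefore consider
\begin{equation}\label{eq-f}
i\partial_tu=Lu-f(u),\qquad
f(z)=f_\varepsilon(z):=\frac{\kappa|z|^{p-1}z}{(1+\varepsilon|z|^2)^{(p-1)/2}},
\end{equation}
and define weak solutions as before. The function $f$ is $C^1$ on
$\mathbb C\simeq\R^2$, and $C^2$ if $p>2$. The derivative $\partial_zf$ is
real-valued. Uniformly in $\varepsilon$,
\begin{equation}\label{f-bound}
|D^jf(z)|\lesssim|z|^{p-j}\qquad\mbox{for $j=0,1$, and for $j=2$ if $p>2$.}
\end{equation}
No constant below depends on $\varepsilon$. In Sections
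\ref{sec-str}--\ref{sec-cauchy} we assume that $1<p<5$, that
$0\le\gamma<1/2$, and that $\gamma=0$ if $p\le2$.

We begin with two nonlinear estimates at a fixed time.

\begin{lemma}\label{lem-comm}
Let $p>2$, $r\ge8$ and $\frac1q=\frac12+\frac{p-2}{r}$. For $u\in X$, put
$\cR_k:=P_kf(u)-f(P_ku)$. Then
\[
\|\cR_k\|_{\LL{2}{q}}\lesssim
2^{-k/2}\,U_r^{p-2}\,\tilde a_k\,\min\{\tilde b_k,\,2^{k/r}U_r\}.
\]
\end{lemma}

\begin{proof}
Since $K$ is real and $\int K(h)(\tau_{k,h}u-P_ku)\,dh=0$, the linear term in
the Taylor expansion of $f(\tau_{k,h}u)$ around $P_ku$ does not contribute to
$\cR_k$. Hence
\[
|\cR_k|\lesssim\int|K(h)|\,(|\tau_{k,h}u|+|P_ku|)^{p-2}\,
|\tau_{k,h}u-P_ku|^2\,dh .
\]
Put $\Theta_k:=\sum_j\min\{1,2^{(j-k)/2}\}\|\Delta_ju\|_4$. By \eqref{A-diff},
$\|\tau_{k,h}u-u\|_4\lesssim(1+|h|)\Theta_k$, and thus also
$\|P_ku-u\|_4\lesssim\Theta_k$. The H\"older inequality gives
$\|\cR_k\|_{\LL2q}\lesssim U_r^{p-2}\Theta_k^2$. Next,
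$\|\Delta_ju\|_4^2\le2^{-j/2}a_j\|\Delta_ju\|_\infty$, so that
\[
\Theta_k^2\le2^{-k/2}\Big(\sum_j2^{-|j-k|/4}a_j^{1/2}
\|\Delta_ju\|_\infty^{1/2}\Big)^2
\le2^{-k/2}\,\tilde a_k\sum_j2^{-|j-k|/4}\|\Delta_ju\|_\infty .
\]
By \eqref{A-bern}, $\|\Delta_ju\|_\infty\lesssim\min\{b_j,2^{j/r}U_r\}$.
Since $1/r\le1/8$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-nonlin}
For $r\ge8$ and $n\ge0$, we have
\begin{equation}\label{nonlin}
\Big(\sum_{k\le n}\langle k\rangle^{2\gamma}a_k(f(u))^2\Big)^{1/2}
\lesssim2^{(p-1)n/r}\,U_r^{p-1}\,\|u\|_{X_\gamma}.
\end{equation}
If $\gamma=0$, this holds also for $4\le r\le8$.
\end{lemma}

\begin{proof}
Put $\vartheta:=(p-1)/r$. Note that
$\||u|^{p-1}\|_{\LL{\infty}{1/\vartheta}}=U_r^{p-1}$.

First, let $r\ge8$ and $\frac1q=\frac12+\vartheta<1$. Suppose that
$\gamma=0$. If $Z$ is the identity, $\partial_x$ or $d_h$, then
\eqref{A-bern}, \eqref{f-bound} and the H\"older inequality give
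\[
\|ZP_{n+1}f(u)\|_2\lesssim2^{\vartheta n}\|Zf(u)\|_{\LL2q}
\lesssim2^{\vartheta n}U_r^{p-1}\|Zu\|_2 .
\]
By the Plancherel theorem,
\begin{equation}\label{gagl}
\int_\R\|d_hu\|_2^2\,\frac{dh}{|h|^{1+2s}}=c_s\||D_y|^su\|_2^2
\qquad(0<s<1).
\end{equation}
With $s=1/2$ we obtain
$\|P_{n+1}f(u)\|_X\lesssim2^{\vartheta n}U_r^{p-1}\|u\|_X$, which implies
\eqref{nonlin}. Suppose instead that $\gamma>0$, so that $p>2$. With
$\cR_{-1}:=0$, we write
\[
\Delta_kf(u)=P_{k+1}\big[f(P_ku)-f(P_{k-1}u)+\cR_k-\cR_{k-1}\big].
\]
We have $\|f(P_ku)-f(P_{k-1}u)\|_{\LL2q}\lesssim U_r^{p-1}2^{-k/2}a_k$.
Together with Lemma \ref{lem-comm} and \eqref{A-bern}, this gives
$a_k(f(u))\lesssim2^{\vartheta k}U_r^{p-1}\tilde a_k$. Now \eqref{nonlin}
follows from \eqref{norm}.

Next, let $\gamma=0$ and $4\le r\le8$, so that
$\sigma/2\le\vartheta\le\sigma<1$. Put $1/q_\pm:=(1\pm\vartheta)/2$. By
\eqref{A-diff} and \eqref{A-bern},
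\[
\|\tau_{k,h}u-u\|_{\LL{2}{q_-}}
\lesssim(1+|h|)\sum_j\min\{1,2^{(j-k)/2}\}2^{-j/q_-}a_j
\lesssim(1+|h|)2^{-k/q_-}\|u\|_X .
\]
For $k\ge1$ the kernel of $\Delta_k$ has mean zero, so $\Delta_kf(u)$ is the
integral of $f(\tau_{k,h}u)-f(u)$ against a fixed Schwartz function of $h$.
Hence
$\|\Delta_kf(u)\|_{\LL2{q_+}}\lesssim2^{-k/q_-}U_r^{p-1}\|u\|_X$.
For $k=0$ this bound follows directly from $X\subset\LL2{q_-}$. By
\eqref{A-bern}, $a_k(f(u))\lesssim2^{\vartheta k}U_r^{p-1}\|u\|_X$, and it
remains to sum a geometric series.
\end{proof}

The next lemma is the short-time form of the Strichartz estimate.

\begin{lemma}\label{lem-str}
Let $v_0,\dots,v_n\in C(I;L^2)$ solve
$i\partial_tv_k-Lv_k=g_k\in L^1(I;L^2)$. Suppose that
$\sum_k\|v_k(t)\|_2^2\le A^2$ on $I$. Then, with an absolute constant,
\[
\int_I\Big(\sum_k\|v_k\|_{\LL\infty2}^2\Big)^2dt
\lesssim A^4+A^3\int_I\Big(\sum_k\|g_k\|_2^2\Big)^{1/2}dt .
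\]
\end{lemma}

\begin{proof}
The operator $e^{-it|D_y|}$ is unitary on $L^2_y$. The Minkowski inequality
and the one-dimensional Strichartz estimate \cite[Theorem 2.3.3]{Caz} give
\[
\|e^{-itL}\phi_k\|_{L^4_t\ell^2_k\LL\infty2}
\le\|e^{it\partial_{xx}}\phi_k\|_{\ell^2_kL^2_yL^4_tL^\infty_x}
\lesssim\|\phi_k\|_{\ell^2_kL^2}.
\]
Let $G:=\|g_k\|_{L^1(I;\ell^2_kL^2)}$. Divide $I$ into at most $1+G/A$
intervals, on each of which the $L^1_t\ell^2_kL^2$ norm of $(g_k)$ is at most
$A$. By the Duhamel formula, each of them contributes $O(A^4)$.
\end{proof}

We apply this to the square functions
\[
B_n:=\Big(\sum_{k\le n}\langle k\rangle^{2\gamma}b_k^2\Big)^{1/2},\qquad
\cB_m:=\Big(\sum_{k\in J_m}\tilde b_k^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop-str}
Let $u$ be a weak solution to \eqref{eq-f} on $I$, with $|I|\le1$ and
$\sup_I\|u\|_{X_\gamma}\le R$. Then, for integers $n\ge8$ and dyadic $m$,
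\[
\|U_n\|_{L^4(I)}\lesssim_Rn^\alpha,\qquad
\|\cB_m\|_{L^4(I)}\lesssim_Rm^{\alpha-\frac12}.
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{lem-str} with
$v_k=\langle k\rangle^\gamma2^{k/2}\Delta_ku$. By Lemma \ref{lem-nonlin} and
the H\"older inequality in time,
\begin{equation}\label{B-U}
\|B_n\|_{L^4(I)}\lesssim_R1+2^{\sigma n/r}\|U_r\|_{L^4(I)}^\sigma
\qquad(n\ge0,\ r\ge8).
\end{equation}
Since $u$ is also bounded in $X$, the version of \eqref{B-U} with $\gamma=0$
holds for all $r\ge4$.

We first check that the right-hand side is finite. Suppose that
$U_r\in L^4(I)$ for some $r\ge4$. Then $\|b_k\|_{L^4(I)}=O(2^{\sigma k/r})$,
and \eqref{A-U} shows that $U_{r'}\in L^4(I)$ for $4\le r'<r/\sigma$. The
function $U_4$ is bounded by \eqref{A-U}, and $\sigma<1$. By iteration,
$U_r\in L^4(I)$ for every finite $r\ge4$.

Now we group the terms of \eqref{A-U} in blocks of length $n$. By the
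Cauchy--Schwarz inequality,
\[
U_n\lesssim\sum_{j\ge1}2^{-j}\sum_{k\le jn}b_k
\lesssim\sum_{j\ge1}2^{-j}(jn)^{\frac12-\gamma}B_{jn}.
\]
We estimate $B_{jn}$ by \eqref{B-U} with $r=n$. The series converges because
$\sigma<1$, and we get
\[
\|U_n\|_{L^4(I)}\lesssim_Rn^{\frac12-\gamma}
\big(1+\|U_n\|_{L^4(I)}^\sigma\big).
\]
Since $(1-\sigma)\alpha=\frac12-\gamma$, the first estimate follows. Then
\eqref{B-U} gives
$\|B_n\|_{L^4(I)}\lesssim_Rn^{\sigma\alpha}=n^{\alpha-\frac12+\gamma}$.
Finally, $\langle k\rangle\le\langle l\rangle\langle k+l\rangle$ and the
Minkowski inequality yield
\[
m^\gamma\cB_m\lesssim\sum_{l\in\mathbb Z}2^{-|l|/4}
\langle l\rangle^\gamma B_{m+|l|},
\]
which proves the second estimate.
\end{proof}

By the H\"older inequality, Proposition \ref{prop-str} implies
\begin{equation}\label{rates}
\int_IU_n^{p-1}dt\lesssim_R|I|^{1-\sigma}n^{\nu+\frac12},\qquad
\int_IU_m^{p-2}\cB_m\,dt\lesssim_R|I|^{1-\sigma}m^{\nu},
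\end{equation}
where $p>2$ in the second estimate.

\section{Uniqueness result}\label{sec-uniq}
The aim of this section is the following H\"older estimate.

\begin{proposition}\label{prop-diff}
Assume that $\nu\le1$. For $R>0$ and $0<\theta<1$, there are $T_*,C>0$ with
the following property. If $u$ and $v$ are weak solutions to \eqref{WS} on
$I$, with $|I|\le T_*$, and both are bounded by $R$ in $X_\gamma$, then
\[
\|u(t)-v(t)\|_2\le C\|u(t_0)-v(t_0)\|_2^\theta\qquad(t,t_0\in I).
\]
\end{proposition}

We first introduce the normal form. For $k\ge1$, define the complex-bilinear
operators
\begin{align*}
\Pi_k(\phi_1,\phi_2)&:=\Delta_k\phi_1\cdot(P_k+P_{k-1})\phi_2,\\
\Gamma_k(\phi_1,\phi_2)&:=\int_0^\infty
\Pi_k(e^{-sL}\phi_1,e^{-sL}\phi_2)\,ds .
\end{align*}
Note that $\Pi_k(w,w)=(P_kw)^2-(P_{k-1}w)^2$.

\begin{lemma}\label{lem-nf}
We have
\begin{equation}\label{nf-id}
\Gamma_k(L\phi_1,\phi_2)+\Gamma_k(\phi_1,L\phi_2)=\Pi_k(\phi_1,\phi_2).
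\end{equation}
Moreover, uniformly in $1\le q\le\infty$,
\begin{equation}\label{nf-est}
\Big|\int\Phi\,\Pi_k(\phi_1,\phi_2)\Big|
+2^k\Big|\int\Phi\,\Gamma_k(\phi_1,\phi_2)\Big|
\lesssim2^{k/q}\|\Phi\|_{\LL\infty q}\|\Delta_k\phi_1\|_2\|P_{k+1}\phi_2\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We estimate both factors of $\Pi_k$ in $\LL2{2q'}$, where $q'$ is the
conjugate exponent of $q$. By \eqref{A-bern}, each of them costs $2^{k/(2q)}$.
The bound for $\Gamma_k$ follows, because $e^{-sL}$ is a contraction on $L^2$
and $\|e^{-sL}\Delta_k\phi_1\|_2\le e^{-c2^ks}\|\Delta_k\phi_1\|_2$. The
left-hand side of \eqref{nf-id} equals
$-\int_0^\infty\partial_s\Pi_k(e^{-sL}\phi_1,e^{-sL}\phi_2)\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-diff}]
Let $|I|\le1$ and $w:=u-v$. In this proof, $U_r$ and $b_k$ stand for
$U_r(u)+U_r(v)$ and $b_k(u)+b_k(v)$. With this convention, Proposition
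\ref{prop-str} and \eqref{rates} remain valid. We claim that, for every
dyadic $n$,
\begin{equation}\label{yud}
\sup_I\|w\|_2^2\le C_R\exp\big(C_R|I|^{1-\sigma}n\big)
\big(\|w(t_0)\|_2^2+2^{-n/2}\big).
\end{equation}
This implies the proposition. Indeed, put $d:=\|w(t_0)\|_2$. If
$0<d\le1/4$, choose $n$ with $4\log_2(1/d)\le n<8\log_2(1/d)$. The right-hand
side of \eqref{yud} is then at most $2C_Rd^{2\theta}$, provided that $T_*$ is
small. If $d=0$, let $n\to\infty$. The case $d>1/4$ is trivial. We prove
\eqref{yud} in three steps.

\medskip
\underline{\textit{Step 1}:} We compute the derivative of $\|w\|_2^2$. Fix an
integer $r_0\ge8$ such that $\vartheta_0:=(p-1)/r_0<1-\sigma$, and put
$\rho(t):=1+U_{r_0}^{p-1}$. By \eqref{rates}, $\int_I\rho\,dt\lesssim_R1$.
We have
\[
\partial_tw=-iLw+iG,\qquad G:=f(u)-f(v)=Vw+W\bar w,
\]
where
\[
V:=\int_0^1(\partial_zf)(v+\lambda w)\,d\lambda,\qquad
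W:=\int_0^1(\partial_{\bar z}f)(v+\lambda w)\,d\lambda .
\]
Here $|V|+|W|\lesssim(|u|+|v|)^{p-1}$ and $V$ is real. Therefore
\begin{equation}\label{dw}
\frac{d}{dt}\|w\|_2^2=2\langle iG,w\rangle=2\Im\int\overline Ww^2 .
\end{equation}
Let $\frac1{q_0}=\frac12-\vartheta_0>0$. Since $X\subset\LL2{q_0}$,
\begin{equation}\label{tail}
\int|W|\,|w^2-(P_nw)^2|
\lesssim U_{r_0}^{p-1}\|w-P_nw\|_2\|w+P_nw\|_{\LL2{q_0}}
\lesssim_R2^{-n/2}\rho .
\end{equation}
The H\"older inequality and \eqref{A-bern} also give
\begin{equation}\label{low}
\int|W|\,|P_kw|^2\lesssim2^{(p-1)k/r}U_r^{p-1}\|w\|_2^2\qquad(r\ge8).
\end{equation}
If $p\le7/3$, then $\nu+\frac12\le1$. In this case we take $k=r=n$ in
\eqref{low}, and \eqref{yud} follows from the Gronwall inequality and the
first estimate of \eqref{rates}. From now on, $p>7/3$.

\medskip
\underline{\textit{Step 2}:} We modify the $L^2$ norm. Put
\[
W_k:=\int_0^1(\partial_{\bar z}f)(P_kv+\lambda P_kw)\,d\lambda,\qquad
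\cE:=\|w\|_2^2-2\sum_{n_0<k\le n}\Re\int\overline{W_k}\,\Gamma_k(w,w).
\]
By \eqref{A-U}, $\|W_k\|_\infty\lesssim_R2^{\sigma k}$. By \eqref{nf-est} with
$q=\infty$, the $k$th term of the sum is $O_R(2^{-(1-\sigma)k}\|w\|_2^2)$. We
can thus fix a dyadic $n_0=n_0(R)$ such that
\begin{equation}\label{coerc}
\tfrac12\|w\|_2^2\le\cE\le2\|w\|_2^2\qquad\mbox{for all }n>n_0 .
\end{equation}
It suffices to consider $n>n_0$, since otherwise \eqref{yud} is trivial.

The functions $P_ku$ and $P_kv$ are $C^1$ in time with values in
$L^2\cap L^\infty$, and $\partial_{\bar z}f$ is $C^1$. Hence we may
differentiate $\cE$. By \eqref{nf-id},
\[
\partial_t\Gamma_k(w,w)=-i\Pi_k(w,w)+i\Gamma_k(G,w)+i\Gamma_k(w,G).
\]
We combine this with \eqref{dw} and with
$(P_nw)^2=(P_{n_0}w)^2+\sum_{n_0<k\le n}\Pi_k(w,w)$ to get
\begin{equation}\label{dE}
\frac12\frac{d\cE}{dt}
=\Im\int\overline W\big(w^2-(P_nw)^2+(P_{n_0}w)^2\big)
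+\sum_{n_0<k\le n}(\mathrm{I}_k+\mathrm{II}_k+\mathrm{III}_k),
\end{equation}
where
\begin{gather*}
\mathrm{I}_k:=\Im\int\overline{(W-W_k)}\,\Pi_k(w,w),\qquad
\mathrm{II}_k:=-\Re\int\overline{\partial_tW_k}\,\Gamma_k(w,w),\\
\mathrm{III}_k:=\Im\int\overline{W_k}\,\big(\Gamma_k(G,w)+\Gamma_k(w,G)\big).
\end{gather*}

\underline{\textit{Step 3}:} We estimate these terms. Let $k\in J_m$ with $m$
dyadic, and let $\frac1q=\frac12+\frac{p-2}{m}$. Since $k\le m$, we have
$2^{k/q}\lesssim2^{k/2}$. By \eqref{f-bound},
\[
|W-W_k|\lesssim(|u|+|v|+|P_ku|+|P_kv|)^{p-2}(|u-P_ku|+|v-P_kv|).
\]
Using the equations for $P_ku$ and $P_kv$, we write
$\partial_tW_k=W_k^{(1)}+W_k^{(2)}$ with
\begin{align*}
|W_k^{(1)}|&\lesssim(|P_ku|+|P_kv|)^{p-2}(|LP_ku|+|LP_kv|),\\
|W_k^{(2)}|&\lesssim(|P_ku|+|P_kv|)^{p-2}(|P_kf(u)|+|P_kf(v)|).
\end{align*}
The H\"older inequality and \eqref{A-b} give
\begin{equation}\label{main-W}
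\|W-W_k\|_{\LL\infty q}+2^{-k}\|W_k^{(1)}\|_{\LL\infty q}
\lesssim2^{-k/2}U_m^{p-2}\tilde b_k .
\end{equation}
By \eqref{A-bern},
$\|P_kf(u)\|_\infty\lesssim2^{(\frac14+\vartheta_0)k}U_4U_{r_0}^{p-1}$, and
the same holds for $v$. With \eqref{A-U} and one more use of \eqref{A-bern},
we obtain
\begin{equation}\label{err-W}
\|W_k^{(2)}\|_\infty\lesssim_R2^{(\sigma+\vartheta_0)k}\rho,\qquad
\|\Delta_kG\|_2\le\|P_{k+1}G\|_2\lesssim2^{\vartheta_0k}\rho\,\|w\|_2 .
\end{equation}
We apply \eqref{nf-est}, with the exponent $q$ for the terms in
\eqref{main-W} and with the exponent $\infty$ for the others. This yields
\[
|\mathrm{I}_k|+|\mathrm{II}_k|+|\mathrm{III}_k|
\lesssim_RU_m^{p-2}\,\tilde b_k\,\|\Delta_kw\|_2\|w\|_2
+2^{-(1-\sigma-\vartheta_0)k}\rho\,\|w\|_2^2 .
\]
The last term is summable in $k$, and
$\sum_{k\in J_m}\tilde b_k\|\Delta_kw\|_2\le\cB_m\|w\|_2$. The first integral
in \eqref{dE} is controlled by \eqref{tail}, and by \eqref{low} with $k=n_0$
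and $r=r_0$. In view of \eqref{coerc}, we arrive at
\[
\Big|\frac{d\cE}{dt}\Big|\lesssim_R
\Big(\rho+\sum_{m\le n,\ m\text{ dyadic}}U_m^{p-2}\cB_m\Big)\cE+2^{-n/2}\rho .
\]
By \eqref{rates} and $\nu\le1$, the integral over $I$ of the sum in
parentheses is $O_R(|I|^{1-\sigma}n)$. The Gronwall inequality and
\eqref{coerc} now give \eqref{yud}.
\end{proof}

\section{Cauchy problem}\label{sec-cauchy}
This section contains the proofs of Theorems \ref{thm-energy} and
\ref{thm-log}. The Hamiltonian of \eqref{eq-f} is
\[
\cH_\varepsilon(u):=\frac12\langle Lu,u\rangle-\int F_\varepsilon(u),\qquad
F_\varepsilon(z):=\int_0^{|z|}f_\varepsilon(s)\,ds .
\]
The first lemma is needed only when $\gamma>0$. For dyadic $n$, we put
\[
e_k(u):=\langle Lu,u\rangle-\langle LP_ku,P_ku\rangle\ge0,\qquad
Z_n(u):=\sum_{k>n}k^{2\gamma-1}e_k(u).
\]
Comparing the symbols of the quadratic forms, we see that for $\gamma>0$,
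\begin{equation}\label{Z-equiv}
\sum_{j\ge2n}\langle j\rangle^{2\gamma}a_j^2\lesssim Z_n(u)
\lesssim\sum_{j\ge n}\langle j\rangle^{2\gamma}a_j^2 .
\end{equation}

\begin{lemma}\label{lem-flux}
Assume that $\gamma>0$ and $\nu<1$. Let $u$ be as in Proposition
\ref{prop-str}, with $0\in I$, and suppose that $\cH_\varepsilon(u(t))$ is
constant. Then, for $t\in I$ and dyadic $n$,
\[
Z_n(u(t))\le Z_n(u(0))+C2^{-\delta n}\sup_I\|u\|_X^{p+1}
+C_R|I|^{1-\sigma}n^{\nu-1},
\]
where $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
By \eqref{A-p},
\begin{equation}\label{e-H}
e_k(u)=2\cH_\varepsilon(u)-2\cH_\varepsilon(P_ku)
+O\big(2^{-\delta k}\|u\|_X^{p+1}\big).
\end{equation}
The equation gives $\cH_\varepsilon'(P_ku)=i\partial_tP_ku+\cR_k$, and hence
$\frac{d}{dt}\cH_\varepsilon(P_ku)=\langle\cR_k,\partial_tP_ku\rangle$. Let
$k\in J_m$. We use Lemma \ref{lem-comm} with $r=m$. For the exponent $q'$
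conjugate to the one in that lemma, \eqref{A-bern}, \eqref{A-b} and
\eqref{A-p} give
\[
\|\partial_tP_ku\|_{\LL2{q'}}\lesssim\|\partial_tP_ku\|_2
\lesssim_R2^{k/2}(\tilde a_k+2^{-\delta k}).
\]
Since $\tilde b_k\le\cB_m$, it follows from \eqref{norm} that
\[
\sum_{k\in J_m}k^{2\gamma-1}\Big|\frac{d}{dt}\cH_\varepsilon(P_ku)\Big|
\lesssim_R\frac{U_m^{p-2}\cB_m}{m}\sum_{k\in J_m}k^{2\gamma}
\tilde a_k(\tilde a_k+2^{-\delta k})
\lesssim_R\frac{U_m^{p-2}\cB_m}{m}.
\]
By \eqref{rates}, the integral of the right-hand side is
$O_R(|I|^{1-\sigma}m^{\nu-1})$. We sum over dyadic $m>n$ and use \eqref{e-H}.
\end{proof}

Next, we construct solutions by the compactness method of
\cite[Section 3.3]{Caz}.

\begin{lemma}\label{lem-exist}
Assume that either $\gamma=0$, or $\gamma>0$ and $\nu<1$. For every $R>0$
there are $T,R_1>0$ with the following property. If
$\|\psi_0\|_{X_\gamma}\le R$, then \eqref{WS} has a weak solution on $[-T,T]$
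such that $\psi(0)=\psi_0$ and
\[
\|\psi(t)\|_{X_\gamma}\le R_1,\qquad\cH(\psi(t))\le\cH(\psi_0)
\qquad(|t|\le T).
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $f_\varepsilon$ is globally Lipschitz.
Hence \eqref{eq-f}, with $\varepsilon=1/j$ and initial value $P_j\psi_0$, has
a solution $u_j\in C(\R;D(L))\cap C^1(\R;L^2)$, which conserves $\cM$ and
$\cH_{1/j}$ (see \cite[Theorem 3.3.1]{Caz}).

As long as $\|u_j\|_X\le2R$, we have $\|\partial_tu_j\|_{X^*}\lesssim_R1$, and
so $\|u_j(t)-u_j(0)\|_2\lesssim_R|t|^{1/2}$. By \eqref{A-p},
$\|u_j(t)-u_j(0)\|_{p+1}\lesssim_R|t|^\delta$. The conservation laws then give
\[
\|u_j(t)\|_X^2=\|u_j(0)\|_X^2
+2\int\big(F_{1/j}(u_j(t))-F_{1/j}(u_j(0))\big)\le R^2+C_R|t|^\delta .
\]
By continuity, $\|u_j\|_X\le2R$ on $[-T,T]$ for some $T=T(R)\le1/2$. If
$\gamma=0$, we take $R_1=2R$. If $\gamma>0$, we use \eqref{Z-equiv} and Lemma
\ref{lem-flux} with $n=8$. As long as $\|u_j\|_{X_\gamma}\le R_1$, they give
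\[
\|u_j(t)\|_{X_\gamma}^2\le C_0(R^2+R^{p+1})+C_{R_1}T^{1-\sigma},
\]
where $C_0$ depends only on $p$ and $\gamma$. We choose
$R_1^2=2(C_0+1)(R^2+R^{p+1})$ and decrease $T$. A second continuity argument
shows that $\|u_j\|_{X_\gamma}\le R_1$ on $[-T,T]$.

The $u_j$ are uniformly Lipschitz in time with values in $X^*$. Along a
subsequence, $u_j(t)\rightharpoonup\psi(t)$ in $X_\gamma$ for every
$|t|\le T$. Since $X\subset H^{1/2}(\R^2)\cap L^{p+1}$, the convergence is
strong in $L^p_{\rm loc}$. We can thus pass to the limit in the equation, and
$\psi$ is a weak solution to \eqref{WS}. In particular it conserves the mass,
so that $\|u_j(t)\|_2=\|P_j\psi_0\|_2\to\|\psi(t)\|_2$. Therefore
$u_j(t)\to\psi(t)$ in $L^2$, and in $L^{p+1}$ by \eqref{A-p}. It follows that
$\int F_{1/j}(u_j(t))\to\int F_0(\psi(t))$. Weak lower semicontinuity of the
quadratic part gives the energy inequality.
\end{proof}

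\begin{proof}[Proof of Theorems \ref{thm-energy} and \ref{thm-log}]
We treat the two theorems together, taking $\gamma=0$ for Theorem
\ref{thm-energy}. In both cases $\nu\le1$, so (ii) follows from Proposition
\ref{prop-diff}.

\medskip
\underline{\textit{Step 1}:} We prove (i). Let $\psi$ be given by Lemma
\ref{lem-exist}. We apply that lemma again, starting from $\psi(t_1)$. By
uniqueness, $\cH(\psi(t_2))\le\cH(\psi(t_1))$ whenever $t_1,t_2\in[-T,T]$ and
$|t_1-t_2|\le T(R_1)$. Exchanging $t_1$ and $t_2$, we find that $\cH$ is
conserved. Since $\psi$ is continuous in $L^2\cap L^{p+1}$, the norm
$\|\psi(t)\|_X$ is continuous. Together with weak continuity, this gives
$\psi\in C([-T,T];X)$. If $\gamma>0$, Lemma \ref{lem-flux} shows that
$\sup_tZ_n(\psi(t))\to0$ as $n\to\infty$. By \eqref{Z-equiv},
$\psi\in C([-T,T];X_\gamma)$.

\medskip
\underline{\textit{Step 2}:} We prove (iii). Let $\psi_{0,j}\to\psi_0$ in the
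ball of radius $R$ of $X_\gamma$, and let $\psi_j$ be the corresponding
solutions. Finitely many applications of Proposition \ref{prop-diff} show
that $\psi_j\to\psi$ in $C([-T,T];L^2)$, and hence in $C([-T,T];L^{p+1})$. If
$t_j\to t$, then $\psi_j(t_j)\rightharpoonup\psi(t)$ in $X$, and the norms
converge by the conservation laws. Thus $\psi_j\to\psi$ in $C([-T,T];X)$. If
$\gamma>0$, then $\sup_{j,t}Z_n(\psi_j(t))\to0$ as $n\to\infty$ by Lemma
\ref{lem-flux}. So the convergence holds in $C([-T,T];X_\gamma)$.

\medskip
\underline{\textit{Step 3}:} We prove (iv). Fix a compact subinterval of
$I_{\max}$ containing $0$, on which $\|\psi\|_{X_\gamma}\le R$. Choose
$\theta<1$ with $s':=\theta s>1/2$, and let $T_*\le1$ be as in Proposition
\ref{prop-diff}. Since $T_*$ does not depend on the $L^2_xH^s_y$ norm, it
suffices to prove the claim on a subinterval $I$ with $|I|\le T_*$ such that
$\psi(t_0)\in L^2_xH^s_y$ for some $t_0\in I$. In this step, constants may
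depend on $\psi$ and $s$.

We compare $\psi$ with its translates in $y$. Proposition \ref{prop-diff}
gives $\sup_I\|d_h\psi\|_2\le C|h|^{s'}$. Choose an integer $r\ge8$ with
$\vartheta:=(p-1)/r<s'-\frac12$, and put $\frac1q=\frac12+\vartheta$. Then
$\|d_hf(\psi)\|_{\LL2q}\le CU_r^{p-1}|h|^{s'}$. Let $\Delta^y_k$, $k\ge0$, be
the usual inhomogeneous Littlewood--Paley projections in $y$ alone. Their
kernels have mean zero for $k\ge1$. With the Bernstein inequality, we deduce
\[
\|\Delta_k^y\psi\|_2\le C2^{-s'k},\qquad
\|\Delta^y_kf(\psi)\|_2\le C2^{(\vartheta-s')k}U_r^{p-1}.
\]
For $k=0$, these bounds follow directly from the H\"older inequality. By
Lemma \ref{lem-str}, \eqref{rates} and the Bernstein inequality,
$\|\Delta_k^y\psi\|_{L^4(I;L^\infty)}\le C2^{(\frac12+\vartheta-s')k}$. This
is summable, so $\psi\in L^4(I;L^\infty)$. Now \eqref{dw} gives
\[
\|d_h\psi(t_2)\|_2\le
\exp\Big(C\Big|\int_{t_1}^{t_2}\|\psi\|_\infty^{p-1}dt\Big|\Big)
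\|d_h\psi(t_1)\|_2\qquad(t_1,t_2\in I).
\]
The same inequality holds for $\||D_y|^s\psi\|_2$, by \eqref{gagl} if $s<1$,
and by difference quotients if $s=1$. Hence this norm is finite and
continuous on $I$. Since $\psi$ is continuous in $L^2$, we conclude that
$\psi\in C(I;L^2_xH^s_y)$.

\medskip
\underline{\textit{Step 4}:} We prove (v) of Theorem \ref{thm-energy}. By
(i), it is enough to bound $\|\psi(t)\|_X$. If $\kappa=-1$, then
$\|\psi(t)\|_X^2\le2(\cH+\cM)(\psi_0)$. If $\kappa=1$, then \eqref{A-p} gives
\[
\|\psi(t)\|_X^2\le2(\cH+\cM)(\psi_0)
+C\|\psi_0\|_2^{\frac{5-p}{2}}\|\psi(t)\|_X^{\frac{3(p-1)}{2}} .
\]
For $p<7/3$, the last exponent is less than $2$. For small data, the bound
follows from a continuity argument.
\end{proof}

\section{Stability and instability results}\label{sec-stab}
For the instability we adapt the method of Shatah and Strauss~\cite{SS},
which is also used in \cite[Section 3]{BIK}. To handle weak solutions, we
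define the Lyapunov functional on an open subset of $X^*$.

Let $\kappa=1$ and $7/3<p<5$, and let $Q=Q_\omega$ be a positive ground state.
We use two known facts. First, $Q\in H^k(\R^2)$ for every $k$
\cite[Theorem 4.7]{EPB}. Secondly, let
$Q^\lambda(x,y):=\lambda^{3/4}Q(\lambda^{1/2}x,\lambda y)$ and
$\Lambda Q:=\partial_\lambda Q^\lambda|_{\lambda=1}$. Then, by
\cite[Lemma 3.2 and Proposition A.1]{BIK},
\begin{equation}\label{LamQ}
\Lambda Q\in X,\qquad\langle Q,\Lambda Q\rangle=0,\qquad
\langle\cS_\omega''(Q)\Lambda Q,\Lambda Q\rangle<0 .
\end{equation}

\begin{lemma}\label{lem-A}
There are $\epsilon_0,\lambda_0>0$, an open set $\mathcal U\subset X^*$
containing
$\mathcal U_0:=\{u\in X\mid\operatorname{dist}_X(u,\mathcal O_\omega)<\epsilon_0\}$,
and a bounded $C^1$ function $A:\mathcal U\to\R$, with the following
properties. The function $A$ is invariant under phase rotations and
translations, and $\cP(u):=\langle\cS_\omega'(u),-iA'(u)\rangle$ satisfies
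\[
\lambda_0|\cP(u)|\ge m_\omega-\cS_\omega(u)\qquad(u\in\mathcal U_0).
\]
Here $A'(u)$ is regarded as an element of $X$.
\end{lemma}

\begin{proof}
Differentiating $\cN_\omega(Q^\lambda)$ and using
$\partial_\lambda\cS_\omega(Q^\lambda)|_{\lambda=1}=0$, we find
\[
\langle\cN_\omega'(Q),\Lambda Q\rangle
=-\frac{3(p-1)^2}{4(p+1)}\|Q\|_{p+1}^{p+1}\ne0 .
\]
By \eqref{LamQ} and density, there is a real Schwartz function $\varphi$ with
\begin{equation}\label{phi}
\langle Q,\varphi\rangle=0,\qquad
\langle\cS_\omega''(Q)\varphi,\varphi\rangle<0,\qquad
\langle\cN_\omega'(Q),\varphi\rangle\ne0 .
\end{equation}
Let $g$ range over the group of phase rotations and translations, and put
$(\zeta_1,\zeta_2,\zeta_3):=(iQ,\partial_xQ,\partial_yQ)$. The Gram matrix of
the $\zeta_l$ in $L^2$ is invertible. By the implicit function theorem, for
$u$ near $Q$ in $X^*$ there is a unique $g(u)$ near the identity such that
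\[
\langle u-g(u)Q,\,g(u)\zeta_l\rangle=0\qquad(l=1,2,3),
\]
and $g(u)$ is $C^1$ in $u$. Since $gQ$ is close to $Q$ only when $g$ is close
to the identity, this map extends equivariantly to a tubular neighborhood
$\mathcal U$ of $\mathcal O_\omega$ in $X^*$. We define
\[
A(u):=\langle u,\,i\,g(u)\varphi\rangle,\qquad Y(u):=-iA'(u).
\]
Then $A$ is bounded, invariant and $C^1$, and $Y:\mathcal U\to X$ is
continuous. We have $\langle\zeta_l,i\varphi\rangle=0$ for $l=1,2,3$, so the
derivative of $g(u)$ does not contribute to $A'(Q)$. Thus $Y(Q)=\varphi$.

By \eqref{phi} and continuity, we can choose first $\lambda_0$ and then
$\epsilon_0$ so that the following holds for $\|u-Q\|_X<\epsilon_0$. On
$[-\lambda_0,\lambda_0]$, the function $\lambda\mapsto\cS_\omega(u+\lambda Y(u))$
is concave, $u+\lambda Y(u)\ne0$, and $\cN_\omega(u+\lambda Y(u))$ changes
sign. At a zero $\lambda$ of the last function,
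\[
m_\omega\le\cS_\omega(u+\lambda Y(u))\le\cS_\omega(u)+\lambda\cP(u).
\]
This proves the inequality near $Q$. By invariance, it holds on $\mathcal U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
(i) According to \cite[Theorem 1.2]{BIK}, for $1<p<7/3$ the set $\Sigma(\mu)$
is non-empty and stable, provided that the assumption recalled in the
introduction holds. That assumption is contained in Theorem \ref{thm-energy},
which also shows that the solutions are global.

(ii) The map $t\mapsto\psi(t)$ is Lipschitz with values in $X^*$. Gauge
invariance gives $\langle A'(u),iu\rangle=0$. Hence, for almost every $t$,
\[
\frac{d}{dt}A(\psi)=\langle A'(\psi),-i\cH'(\psi)\rangle
=\langle A'(\psi),-i\cS_\omega'(\psi)\rangle=-\cP(\psi).
\]
The function $\cP(\psi(t))$ is continuous, because $A'(\psi(t))$ is
continuous in $X$ and $\cS_\omega'(\psi(t))$ is weakly continuous in $X^*$. By
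Lemma \ref{lem-A}, the conservation of mass and the energy inequality,
\[
\lambda_0|\cP(\psi(t))|\ge m_\omega-\cS_\omega(\psi(0))>0 .
\]
So $\cP(\psi(t))$ has a constant sign. Integrating over $[0,T]$, we obtain
$T(m_\omega-\cS_\omega(\psi(0)))\le2\lambda_0\sup|A|$.
\end{proof}

\appendix
\section{Tools from Littlewood--Paley theory}

\begin{lemma}
Let $1\le a,q\le\infty$, $1\le q_1\le q_2\le\infty$ and $2\le r\le\infty$.
With constants independent of these exponents, we have
\begin{gather}
\|P_ku\|_{\LL a{q_2}}\lesssim2^{k(\frac1{q_1}-\frac1{q_2})}\|u\|_{\LL a{q_1}},
\label{A-bern}\\
\|(\tau_{k,h}-1)\Delta_ju\|_{\LL aq}\lesssim
(1+|h|)\min\{1,2^{(j-k)/2}\}\|\Delta_ju\|_{\LL aq},
\label{A-diff}\\
U_r\lesssim\sum_k2^{-k/r}b_k,\qquad U_4\lesssim\|u\|_X,\qquad
\|P_ku\|_\infty\lesssim2^{k/4}\|u\|_X,
\label{A-U}\\
2^{k}\|u-P_ku\|_{\LL\infty2}+\|LP_ku\|_{\LL\infty2}\lesssim2^{k/2}\tilde b_k,
\qquad\|LP_ku\|_2\lesssim2^{k/2}\tilde a_k .
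\label{A-b}
\end{gather}
Moreover,
\begin{equation}\label{A-p}
\begin{gathered}
\|u-P_ku\|_{p+1}\lesssim2^{-\delta k}\|u\|_X,\qquad
\|u\|_{p+1}\lesssim\|u\|_2^{2\delta}\|u\|_X^{1-2\delta},\\
\|P_ku\|_2\lesssim2^{(\frac12-\delta)k}\|u\|_{(p+1)/p}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $P_k$ is $2^{3k/2}K(2^{k/2}x,2^ky)$, so \eqref{A-bern} is the
Young inequality. Since $\Delta_j=P_{j+1}\Delta_j$, the same inequality shows
that applying $\partial_x$ or $\partial_y$ to $\Delta_ju$ costs a factor
$2^{j/2}$ or $2^j$, respectively, in any mixed norm. This gives
\eqref{A-diff}. Together with the Plancherel theorem in $y$, it also gives
$\|L\Delta_ju\|_{\LL a2}\lesssim2^j\|\Delta_ju\|_{\LL a2}$. Summation in $j$
yields \eqref{A-b}.

The first bound in \eqref{A-U} follows from \eqref{A-bern}. For the second,
we use $H^{1/4}(\R)\subset L^4(\R)$ and
\[
\sup_x\|u(x,\cdot)\|_{H^{1/4}}^2\le2\|\partial_xu\|_2\|u\|_{L^2_xH^{1/2}_y}.
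\]
The third follows from the second and \eqref{A-bern}.

Finally, $\frac32(\frac12-\frac1{p+1})=\frac12-\delta$. By the Young
inequality, $P_k$ has norm $O(2^{(\frac12-\delta)k})$ from $L^{(p+1)/p}$ to
$L^2$, and from $L^2$ to $L^{p+1}$. Hence
\[
\|\Delta_ju\|_{p+1}\lesssim2^{(\frac12-\delta)j}
\min\{\|u\|_2,\,2^{-j/2}\|u\|_X\},
\]
and summation in $j$ proves \eqref{A-p}.
\end{proof}

\end{document}
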